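# A short proof of the quasi-crystal construction of hypoplactic monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cain, Guilherme and Malheiro attached a monoid to every seminormal quasi-crystal and proved that in type A it is the classical hypoplactic monoid. We give a short, self-contained proof that uses no tableaux, insertion algorithm or normal forms. We also give short proofs of their principal applications, including one argument showing that the monoid of type $C_n$ is not finitely presented for any $n\ge2$.

## 1. Statement and background

Fix a root system with weight lattice $\Lambda$, simple roots $\alpha_i$ and coroots $\alpha_i^\vee$. We call the indices $i$ *colours*.

A *seminormal quasi-crystal* is a set $Q$ with a map $\operatorname{wt}:Q\to\Lambda$ and, for each colour $i$, a partition of $Q$ into *$i$-frozen* elements and finite *$i$-strings*

$$x_0\to x_1\to\dots\to x_\ell\quad(\ell\ge0),\qquad \operatorname{wt}x_k=\operatorname{wt}x_0-k\alpha_i,\qquad \langle\operatorname{wt}x_0,\alpha_i^\vee\rangle=\ell .$$

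The partial operators $f_i$ and $e_i$ move one step forwards and backwards along a string. We put $\varepsilon_i(x_k)=k$ and $\varphi_i(x_k)=\ell-k$. On an $i$-frozen element both operators are undefined and $\varepsilon_i=\varphi_i=\infty$. This restates [CGM, Definitions 3.1 and 3.9], where frozen elements are drawn with loops.

An *isomorphism* is a bijection that preserves $\operatorname{wt},\varepsilon_i,\varphi_i$ and commutes with the partial maps $e_i,f_i$. The *component* $\Gamma(x)$ consists of the elements reachable from $x$ by these operators. Write $x\sim y$ if some isomorphism $\Gamma(x)\to\Gamma(y)$ sends $x$ to $y$. This is an equivalence relation.

The *quasi-tensor rule* for a product $uv$ is the following.

**(P)** Weights add. If $\varphi_i(u)>0$ and $\varepsilon_i(v)>0$, then $uv$ is $i$-frozen. Otherwise $\varepsilon_i$ and $\varphi_i$ add, and

$$f_i(uv)=\begin{cases}f_i(u)\,v&\text{if }\varphi_i(u)>0,\\ u\,f_i(v)&\text{if }\varphi_i(u)=0,\end{cases}\qquad e_i(uv)=\begin{cases}u\,e_i(v)&\text{if }\varepsilon_i(v)>0,\\ e_i(u)\,v&\text{if }\varepsilon_i(v)=0.\end{cases}$$

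A product with an undefined factor is undefined. In [CGM] the second case is written using Kashiwara's tensor product formulas. Those reduce to the formulas above because one of $\varphi_i(u),\varepsilon_i(v)$ is zero.

For $n\ge2$, the standard quasi-crystals of types A and C are

$$A_n:\quad 1\xrightarrow{1}2\xrightarrow{2}\cdots\xrightarrow{n-1}n,$$

$$C_n:\quad 1\xrightarrow{1}\cdots\xrightarrow{n-1}n\xrightarrow{n}\bar n\xrightarrow{n-1}\cdots\xrightarrow{1}\bar1 .$$

No letter is frozen. The weight of $k$ is the $k$th basis vector of $\mathbb Z^n$, and $\operatorname{wt}\bar k=-\operatorname{wt}k$.

The *classical hypoplactic monoid* is $A_n^*/{\equiv}$. In the reading convention of [CGM], the congruence $\equiv$ is generated by the Knuth and quartic relations:

$$\begin{array}{lll}
\text{(R1)}& yzx\equiv yxz & (x\le y<z),\\
\text{(R2)}& xzy\equiv zxy & (x<y\le z),\\
\text{(R3)}& ytzx\equiv tyxz & (t<x\le y<z),\\
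\text{(R4)}& xzty\equiv zxyt & (t\le x<y\le z).
\end{array}$$

The central result of [CGM], spread over its Theorems 5.1, 5.6, 7.3 and 8.6, is the following.

**Theorem 1.** *Let $Q$ be any seminormal quasi-crystal.*

(a) *The free monoid $Q^*$ has a unique seminormal quasi-crystal structure that extends that of $Q$, satisfies (P), and has $\varepsilon_i=\varphi_i=0$ on the empty word.*

(b) *The relation $\sim$ is a congruence on $Q^*$. The quotient $\operatorname{hypo}(Q)=Q^*/{\sim}$ inherits a seminormal quasi-crystal structure satisfying (P).*

(c) *On $A_n^*$, the relations $\sim$ and $\equiv$ coincide. Thus $\operatorname{hypo}(A_n)$ is the classical hypoplactic monoid.*

### Previous proofs

In [CGM], the axioms for a product of two factors and the associativity of that product are checked by case analysis. A signature rule is derived afterwards. Guilherme [Gu] places this construction and the plactic one in a common framework.

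Part (c) is reduced in [CGM] to a theorem of Cain and Malheiro [CM, Theorem 6.11]. That theorem rests on the theory of quasi-ribbon tableaux and insertion, due to Krob and Thibon [KT] and developed by Novelli [N]. The type A components have since been described in several ways [MG, CMRR, ASW].

### What is new

The contribution is the proof, which is complete in Sections 2–4 and quotes no earlier result. It makes two simplifications.

1. We construct the strings of $Q^*$ directly, by cutting a sequence of signs into pieces. This replaces both case analyses.
2. We identify the congruence generated by (R1)–(R4) by a short induction on permutations (Lemma 2). This replaces the tableau theory behind (c). The statement of the lemma is known [KT, N], but I have not seen this proof.

The other ingredients are known. Signatures for quasi-crystals appear in [CGM], and (b) is proved by the usual crystal argument. The invariant in Section 4 comes from [N, §4.2]. The admissible sequences used there are those defining Gessel's fundamental quasisymmetric functions [Ge]. For their connection with components, see [MG, CMRR].

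Section 5 treats the applications and is not needed for Theorem 1.

## 2. Proof of (a) and (b)

**(a)** Define a homomorphism $\operatorname{sgn}_i:Q^*\to\{-,+\}^*$ of free monoids by its values on letters:

$$\operatorname{sgn}_i(x)=\begin{cases}+\,-&\text{if $x$ is $i$-frozen},\\ -^{\varepsilon_i(x)}\,+^{\varphi_i(x)}&\text{otherwise.}\end{cases}$$

Extend weights additively. Declare a word $i$-frozen if its signature has a $+$ somewhere to the left of a $-$.

Every other word lies in exactly one product $S_1\cdots S_m$ of $i$-strings of $Q$. Let $S_j$ have $\ell_j$ edges, and put $\ell=\sum_j\ell_j$. For each $0\le k\le\ell$, exactly one word $w_k\in S_1\cdots S_m$ has signature $-^k+^{\ell-k}$. To find it, cut this sequence into pieces of lengths $\ell_1,\dots,\ell_m$; the $j$th piece determines an element of $S_j$.

These are all the unfrozen words of the product. Declare $w_0\to\dots\to w_\ell$ to be an $i$-string. The two weight conditions follow by summing over the letters, so $Q^*$ is a seminormal quasi-crystal.

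On an unfrozen word, $\varepsilon_i$ counts the minus signs and $\varphi_i$ counts the plus signs. The operator $f_i$ acts on the letter supplying the first $+$, and $e_i$ acts on the letter supplying the last $-$. Since signatures concatenate, (P) holds when $u$ and $v$ are unfrozen. If either is frozen, then so is $uv$, as (P) requires. Uniqueness follows from (P) by induction on length.

This also covers products of different quasi-crystals. The quasi-tensor product of $Q_1$ and $Q_2$ is the subset $Q_1Q_2$ of $(Q_1\sqcup Q_2)^*$, and its associativity is that of concatenation.

**(b)** Let $\psi$ and $\chi$ be isomorphisms witnessing $u\sim u'$ and $v\sim v'$. All words in a component have the same length, so

$$\Gamma(u)\Gamma(v)\to\Gamma(u')\Gamma(v'),\qquad pq\mapsto\psi(p)\chi(q),$$

is a well-defined bijection. By (P), both sets are closed under the operators and this bijection is an isomorphism. Restricting it to $\Gamma(uv)$ gives $uv\sim u'v'$.

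Related words have equal $\operatorname{wt},\varepsilon_i,\varphi_i$, and applying the same operator keeps them related. Hence each $i$-string injects into the quotient, and two $i$-strings are identified either term by term or not at all. The structure and (P) therefore descend to the quotient. ∎

## 3. The relations on permutations

Write permutations of $\{1,\dots,m\}$ as words, and put

$$D(\sigma)=\{k:\ k\text{ is to the left of }k+1\text{ in }\sigma\}.$$

**Lemma 2.** *Permutations $\sigma,\tau$ of $\{1,\dots,m\}$ satisfy $\sigma\equiv\tau$ if and only if $D(\sigma)=D(\tau)$.*

*Proof.* On distinct letters, the relations change the relative order only of the pairs $x,z$ and $t,y$. Neither pair has consecutive values, so $D$ is preserved.

For the converse we use induction on $m$, the case $m\le2$ being trivial. The induction hypothesis gives the following rule.

> (∗) Two adjacent letters may be exchanged if some *proper* factor contains them both and also a letter of intermediate value, called a *witness*.

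Indeed, relabel that factor in increasing order as a shorter permutation. The exchange does not alter its set $D$.

On distinct letters, reversing words permutes the relations and complements $D$. So we may assume that $y=m-1$ is to the left of $z=m$ in both $\sigma$ and $\tau$. It suffices to move $z$ to the end of each. Then $\sigma\equiv\sigma'z$ and $\tau\equiv\tau'z$ with $D(\sigma')=D(\tau')$, and induction finishes the proof.

If $z$ is not already last, use (∗) with witness $y$ to move it to the penultimate position. The word is now $q\,y\,p\,z\,x$, where $p,q$ are words and $x$ is a letter. If $q$ is nonempty, or if $p$ has a letter larger than $x$, then (∗) exchanges $z$ and $x$.

There remains the word $y\,p\,z\,x$, with every letter of $p$ smaller than $x$. If $p$ is empty, apply (R1). If $p$ is one letter, apply (R3). Otherwise write $p=s\,r\,t$, with first letter $s$ and last letter $t$.

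If $s<t$, then (∗) with witnesses $t$ and $y$ gives

$$y\,s\,r\,t\,z\,x\ \equiv\ s\,y\,r\,t\,z\,x\ \equiv\ s\,y\,r\,t\,x\,z .$$

If $s>t$, then (∗) with witnesses $s,s,y,s$ gives

$$y\,s\,r\,t\,z\,x\ \equiv\ y\,s\,r\,z\,t\,x\ \equiv\ y\,s\,r\,z\,x\,t\ \equiv\ y\,s\,r\,x\,z\,t\ \equiv\ y\,s\,r\,x\,t\,z .$$

In each step, the factor used omits the first or the last letter of the word. ∎

## 4. Proof of (c)

Let $w\in A_n^*$ have length $m$. Number its letters $1,\dots,m$ in increasing order, numbering equal letters from right to left. This gives a permutation $\sigma=\operatorname{std}w$, the *standardization* of $w$. Put $D(w)=D(\sigma)$.

Let $a=(a_1\le\dots\le a_m)$ list the letters of $w$. Knowing $a$ is the same as knowing $\operatorname{wt}w$, and

$$w=a_\sigma:=a_{\sigma(1)}\cdots a_{\sigma(m)} .$$

For example, $w=21321$ has $\sigma=42531$, $a=(1,1,2,2,3)$ and $D(w)=\{2,4\}$.

Conversely, for a weakly increasing sequence $a$, the word $a_\sigma$ has standardization $\sigma$ exactly when $a_k<a_{k+1}$ for all $k\in D(\sigma)$. Call such a sequence *admissible*.

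We prove that

$$u\equiv v\iff\bigl(\operatorname{wt}u=\operatorname{wt}v\ \text{ and }\ D(u)=D(v)\bigr)\iff u\sim v .$$

**The first equivalence.** The inequalities in (R1)–(R4) say exactly that the two sides standardize to

$$(231,\,213),\qquad(132,\,312),\qquad(3142,\,1324),\qquad(2413,\,4231),$$

respectively. Corresponding factors of $w$ and $\operatorname{std}w$ have the same standardization. Hence the same relations apply to $w$ and $\operatorname{std}w$, at the same positions. Applying a relation never exchanges equal letters, so it commutes with standardization.

A word is determined by its weight and its standardization. Therefore $u\equiv v$ if and only if $\operatorname{wt}u=\operatorname{wt}v$ and $\operatorname{std}u\equiv\operatorname{std}v$. Now apply Lemma 2.

**The second equivalence.** The word $w=a_\sigma$ is $i$-frozen exactly when it contains $i$ and $i+1$ and its leftmost $i$ precedes its rightmost $i+1$. These two letters receive consecutive numbers. Thus

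$$w\text{ is $i$-frozen}\iff(a_k,a_{k+1})=(i,i+1)\text{ for some }k\in D(\sigma).\tag{1}$$

If $w$ is not $i$-frozen, then $f_i$ changes the last $i$ of $a$ to $i+1$, and $e_i$ changes the first $i+1$ of $a$ to $i$, whenever that entry exists. The only strict inequality that can be lost is one between entries $i$ and $i+1$. By (1), the new sequence is still admissible.

So the operators preserve $\sigma$, and their action on $a$ depends only on $D(\sigma)$. If $D(\sigma)=D(\tau)$, then $a_\sigma\mapsto a_\tau$ is therefore an isomorphism from the words with standardization $\sigma$ to those with standardization $\tau$. Hence words with equal weights and equal sets $D$ are related by $\sim$.

Conversely, let $u\sim v$. Their weights agree. Apply the same operators $e_i$ to both words until none is defined. The process stops because the sum of the letters decreases, and it changes neither $D(u)$ nor $D(v)$. The resulting words are related, so they have the same sequence $a$.

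Suppose $a_k<a_{k+1}=i+1$. Both resulting words contain $i+1$ and $e_i$ is undefined on them, so they are $i$-frozen. By (1), $k$ lies in both $D(u)$ and $D(v)$. Together with admissibility, this gives

$$D(u)=\{k:a_k<a_{k+1}\}=D(v).$$

This completes the proof of Theorem 1. ∎

## 5. The principal applications

A word is *isolated* if no operator is defined on it. The following results are from [CGM, §§6.1, 7 and 9.5–9.8]. We do not revisit the finer type C classifications in that paper.

**Theorem 3.**

(a) *The central elements of $\operatorname{hypo}(Q)$ are the classes of isolated words. The idempotents are the classes of isolated words of weight zero.*

(b) *For $n\ge2$, the monoid $\operatorname{hypo}(C_n)$ is not finitely presented.*

(c) *The monoid $\operatorname{hypo}(C_2)$ satisfies $xyxyxy=xyyxxy$. For $n\ge3$, the monoid $\operatorname{hypo}(C_n)$ contains a free monoid of rank two, so it satisfies no nontrivial identity.*

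(d) *For $n\ge3$, both $\operatorname{hypo}(A_{n-1})$ and $\operatorname{hypo}(C_{n-1})$ embed in $\operatorname{hypo}(C_n)$.*

In (b), one family of words replaces the separate arguments of [CGM] for $n=2$ and $n\ge3$. In (c), we avoid their reduction to highest-weight words. The path and the freeness argument in (c), and the proofs of (a) and (d), are condensed from [CGM].

### Proof of (a)

Let $c=pq$ be isolated, and let $J$ be the set of colours in which $c$ is not frozen. For $i\in J$, the $i$-signatures of $p$ and $q$ are empty, so the operators act on $pwq$ exactly as on $w$. For $i\notin J$, every word $pwq$ is $i$-frozen. This gives the following description.

> (†) $\Gamma(pwq)$ is a copy of the component of $w$ for the colours in $J$, with weights shifted by $\operatorname{wt}c$ and all other colours frozen.

The description does not depend on the factorization of $c$. Hence

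$$cw\sim pwq\sim wc,\tag{2}$$

and $c$ is central.

Conversely, suppose $w$ lies on an $i$-string $w_0\to\dots\to w_\ell$ with $\ell\ge1$. For every $k\ge1$, the word $w_0w_k$ is $i$-frozen and $w_kw_0$ is not. So no element of the string is central.

If $w\sim w^2$, then $\operatorname{wt}w=0$. In each unfrozen colour we have $\operatorname{sgn}_i(w)=\operatorname{sgn}_i(w)^2$, so that signature is empty. Thus $w$ is isolated. Conversely, if $w$ is isolated of weight zero, then $w$ and $w^2$ are isolated with equal weights and the same frozen colours, so $w\sim w^2$. ∎

In type C, $\operatorname{sgn}_i$ sends $i$ and $\overline{i+1}$ to $+$, sends $i+1$ and $\bar i$ to $-$, and erases all other letters. The symbols $n+1$ and $\overline{n+1}$ do not occur.

### Proof of (b)

Call a word *rigid* if it is alone in its $\sim$-class. Factors of a rigid word are rigid, because $\sim$ is a congruence. All words in its component are rigid too, because $e_i$ and $f_i$ are mutually inverse and respect $\sim$.

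Let $m\ge1$, and let $w$ be $1\,\bar2^{\,m}$ or $1^m\,\bar2$. We claim that $w$ is rigid. Suppose $v\sim w$. Like $w$, the word $v$ has no $-$ in colour $1$ and no $+$ in any other colour. Thus $v\in\{1,\bar2\}^*$, and by weight it is a rearrangement of $w$.

The words $f_1(w)$ and $f_1^m(w)$ begin with $2$ and end with $\bar2$, so they are $2$-frozen. If $v$ began with $\bar2$, then $f_1(v)$ would have no $+$ in colour $2$. If $v$ ended with $1$, then $f_1^m(v)$ would have no $-$ in colour $2$. So $v$ begins with $1$ and ends with $\bar2$, which forces $v=w$.

The word $1\,2^m$ is in the component of $1\,\bar2^{\,m}$, since the path from $2$ to $\bar2$ uses only colours that ignore the letter $1$. Also $2^m\,\bar1=f_1^{m+1}(1^m\,\bar2)$. Hence every proper factor of $1\,2^m\,\bar1$ is rigid.

But $1\bar1$ is isolated, so (2) gives

$$1\,2^m\,\bar1\ \sim\ 1\,\bar1\,2^m .$$

Any set of relations generating $\sim$ must therefore have $1\,2^m\,\bar1$ as one side of a relation, for every $m\ge1$. Finite presentability does not depend on the finite generating set, so (b) follows. ∎

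### Proof of (c)

Let $n=2$. Suppose $w\in\{1,2\}^*$ has $j$ ones and $k$ twos. Write $w(x,y)$ for its image under $1\mapsto x$, $2\mapsto y$. Starting at $1w2$, we traverse three complete strings:

$$1\,w\,2\ \xrightarrow{\,f_2^{k+1}\,}\ 1\,w(1,\bar2)\,\bar2\ \xrightarrow{\,f_1^{j+k+2}\,}\ 2\,w(2,\bar1)\,\bar1\ \xrightarrow{\,f_2^{j+1}\,}\ \bar2\,w(\bar2,\bar1)\,\bar1 .$$

Apart from the two junctions, the words on these strings have the forms $1\cdots2$, $2\cdots\bar2$ and $\bar2\cdots\bar1$, respectively. Each is frozen in the other colour. So this path is the whole component, and its isomorphism type depends only on $j$ and $k$. Consequently

$$xpy\sim xp'y\qquad\text{for }(x,y)\in\{(1,2),(1,\bar2),(2,\bar1),(\bar2,\bar1)\},\tag{3}$$

whenever $p,p'\in\{x,y\}^*$ are rearrangements of each other.

Now compare $uv\cdot uv\cdot uv$ with $uv\cdot vu\cdot uv$. They have equal weights. Let $S$ be the set of letters of $uv$.

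- If $2,\bar2\in S$, both words have a $2$ before a $\bar2$ and a $\bar2$ before a $2$. They are frozen in both colours, hence related.
- Otherwise, suppose $1,\bar1\in S$. Both words have a $1$ before a $\bar1$, which the operators of colour $2$ do not alter. Their $2$-signatures are equal and use at most one kind of sign. So they occupy the same place in isomorphic components, each a single $2$-string of $1$-frozen words.
- In the remaining case, either $|S|\le1$ and the words are equal, or $S=\{x,y\}$ for a pair in (3). Apply (3) to an $x$ in the first block $uv$ and a $y$ in the last.

This proves the identity.

Now let $n\ge3$, and suppose two distinct words in $\{1,\bar2\}^*$ are related. They have equal weights, so they can be written $p\,1\,u$ and $p\,\bar2\,v$. If $v$ has $k$ letters $\bar2$, then $u$ has $k+1$.

Apply $e_2^k$, which changes the last $k$ letters $\bar2$ to $\bar3$. Then apply $f_1^{|p|+1}$, which changes the first $|p|+1$ letters by $1\mapsto2$ and $\bar2\mapsto\bar1$. The first word now has a $2$ before a $\bar2$, so it is $2$-frozen. The second contains neither $\bar2$ nor $3$, so it is not. This contradiction shows that $1$ and $\bar2$ generate a free submonoid. ∎

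### Proof of (d)

For $A_{n-1}$, let $\iota$ be the inclusion of letters and put $c=n\,\bar n\,n\,\bar n$. For $C_{n-1}$, let $\iota(k)=k+1$ and $\iota(\bar k)=\overline{k+1}$, and put $c=1\bar1$.

In both cases $c$ is isolated of weight zero. Its set $J$ of unfrozen colours is $\{1,\dots,n-2\}$ or $\{2,\dots,n\}$, respectively. The map $\iota$ identifies the source words with a subset of $C_n^*$ closed under the colours in $J$. It preserves the structure in those colours, up to renaming them and adding a zero coordinate to weights. By (†),

$$u\sim v\iff\iota(u)c\sim\iota(v)c .$$

By (a), $c$ is a central idempotent, so $w\mapsto\iota(w)c$ induces an injective multiplicative map. The empty word is rigid in source and target, since every letter has a nonempty signature in some colour. Sending the empty word to itself instead of to $c$ therefore gives a monoid embedding. ∎
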